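\documentclass[11pt, oneside]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{kt}{Kneser's Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Shorter Step Beyond Kemperman's Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For subsets $A$ and $B$ of an abelian group $G$, write $A+B$ for the set of
sums $a+b$ with $a\in A$ and $b\in B$. If $X\subseteq G$ is finite or has
finite complement, and $d\in G$, put
$$c_d(X)=|(X+d)\setminus X|.$$
For finite $X$, this is the number of arithmetic progressions of difference $d$
into which $X$ breaks once its full $\langle d\rangle$-cosets are set aside.

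The finite pairs with $|A+B|<|A|+|B|$ were determined by Vosper \cite{vosper}
in groups of prime order, and by Kemperman \cite{kst} in all abelian groups.
Kemperman's theorem has since been reformulated by Grynkiewicz \cite{qp} and
Lev \cite{lev}, and reproved by Boothby, DeVos and Montejano \cite{bdm}, among
others. The next case, $|A+B|=|A|+|B|$, was treated for prime order by Hamidoune
and R{\o}dseth \cite{hr}, and under a condition on the orders of elements by
Hamidoune, Serra and Z\'emor \cite{hsz}. Grynkiewicz \cite{step} settled it in
general: outside four explicit families and the periodic case, such a pair
becomes one of Kemperman's when at most one element is added to each set.

Grynkiewicz's proof applies a refined form of Kemperman's theorem many times.
It also needs a series of lemmas transferring structure from one set to
another, a comparison of $A+B$ with $A-B$, and a separate argument for infinite
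groups. The only other proof known to us is Hamidoune's \cite{ham}. It rests on
the isoperimetric method (the structure of $2$-atoms, hyper-atoms and the strong
isoperimetric property), together with a long case analysis modulo a
hyper-atom.

Here we give a short proof of the whole of Grynkiewicz's theorem, stated below
as Theorem \ref{main}. The only result assumed is Kneser's Theorem, and finite
and infinite groups are handled together. The proof has two parts. First, after
a reduction to a subgroup, we show that apart from small exceptions there is a
single $d$ with
$$c_d(A)=c_d(B)=c_d(A+B)=2.$$
For this we choose $d$ and $X$ to minimize $c_d(X)$ over \emph{all three} sets
at once. With that choice the periodic case of the induction, normally the
laborious one, becomes a short count of holes. Second, we read the theorem off
from the ways in which the last terms of two pairs of progressions can add up.
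The part of Kemperman's theorem that we need comes out of the same induction.

Several ingredients are borrowed. The language of trios is that of
\cite{bdm,devos}, and the duality behind it goes back to \cite{vosper}. The
transform in Section 3 is Kemperman's \cite{kem56}. Choosing a transform with
largest possible intersection is an idea used in \cite{step} for the Dyson
transform. Sets made of two progressions are central in \cite{hr} and
\cite{step}, and the equations $|A+B|=|A|+|B|-1$ and $|A+B|=|A|+|B|$ are
treated together in \cite{ham}. Smaller debts are noted where they occur.

\section{Preliminaries}

Let $H$ be a subgroup of $G$, with natural map $\phi_H:G\to G/H$, and let
$X\subseteq G$, with complement $\ov X$. The set $X$ is \emph{$H$-periodic} if
$X+H=X$. The largest such $H$ is the \emph{stabilizer} of $X$, and $X$ is
\emph{aperiodic} if its stabilizer is trivial. The elements of
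$(X+H)\setminus X$ are the \emph{$H$-holes} of $X$, and $\rho_H(X)$ is their
number. A coset contained in $X$ is \emph{full}. An \emph{$H$-piece} of $X$ is
a set $X\cap(x+H)$ that is neither empty nor the whole coset. An element of
$X+Y$ is a \emph{unique expression element} if it equals $x+y$ for only one
pair $(x,y)\in X\times Y$.

Let $d\neq0$. A \emph{$d$-arc} of a finite set $X$ is a maximal progression of
difference $d$ in $X$ that is not a $\langle d\rangle$-coset. Its \emph{last
term} is the element $x$ with $x+d\notin X$. There are $c_d(X)$ arcs, and so at
most $c_d(X)$ pieces with respect to $\langle d\rangle$. We use the following
facts freely.
\begin{itemize}
\item $c_d(X)=c_{-d}(X)=c_d(-X)=c_d(\ov X)$, and adding an element to $X$
changes $c_d(X)$ by at most one.
\item If $d\in H$, then $c_d(X)\le\rho_H(X)$.
\item If $X$ is finite and $d\in X-X$, then $c_d(X)\le|X|-1$.
\end{itemize}

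\begin{kt}[\cite{kneser}; see also \cite{kst}]
If $X,Y\subseteq G$ are finite and nonempty, and $L$ is the stabilizer of
$X+Y$, then $|X+Y|\ge|X+L|+|Y+L|-|L|$.
\end{kt}

The next consequence is standard. Its last sentence is the Kemperman--Scherk
inequality.

\begin{pro}\label{reps}
Let $X,Y\subseteq G$ be finite and nonempty, let $L$ be the stabilizer of
$X+Y$, and suppose $|X+Y|=|X|+|Y|-r$ with $r\ge1$. Then
$\rho_L(X)+\rho_L(Y)\le|L|-r$. For each $(x,y)\in X\times Y$, at least $r$ of
the pairs $(x+l,y-l)$, $l\in L$, lie in $X\times Y$. In particular, any sumset
with a unique expression element satisfies $|X+Y|\ge|X|+|Y|-1$.
\end{pro}

\begin{proof}
The first claim is Kneser's Theorem rearranged. Each hole spoils at most one of
the $|L|$ pairs.
\end{proof}

A \emph{trio} is a triple $(A,B,C)$ of nonempty subsets of $G$, its
\emph{members}, such that $0\notin A+B+C$, two members are finite, and the
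third has finite complement. Its \emph{deficiency} is
$$\delta=|A|+|B|+|C|-|G|.$$
If $G$ is infinite, we read the size of the infinite member $X$ as
$|G|-|\ov X|$, where $|G|$ is a formal symbol exceeding every integer. We may
permute the members, or translate them by three elements with sum zero.

The member $C$ is \emph{saturated} if $\ov C=-(A+B)$, in which case
$|A+B|=|A|+|B|-\delta$; likewise for $A$ and $B$. The trio is \emph{maximal} if
all its members are saturated. Saturating the members in turn extends any trio
to a maximal one, and does not alter a member that was already saturated. The
members of a maximal trio have a common finite stabilizer $H$, and Kneser's
Theorem, applied to two finite members, gives
\begin{equation}\label{def}
\delta\le|H|.
\end{equation}
The maximal trio is \emph{aperiodic} if $H$ is trivial.

\begin{pro}\label{holes}
Let $(A,B,C)$ be a maximal trio of deficiency $\delta$, let $W$ be a finite set
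containing $0$, and suppose $I=\bigcap_{w\in W}(A+w)$ is nonempty. Then
$(I,B-W,C)$ is a trio in which $I$ is saturated. If $H$ is the stabilizer of
$I$, then
$$\rho_H(B)+\rho_H(C)\le|H|+|A\setminus I|-\delta.$$
\end{pro}

\begin{proof}
We have $-(B-W+C)=\ov A+W=\ov I$, which is the first claim. A maximal extension
of this trio has stabilizer $H$, so it contains $(I,B+H,C+H)$. Now apply
(\ref{def}).
\end{proof}

An \emph{$H$-triangle} of a trio is a triple $(A_0,B_0,C_0)$ of nonempty
intersections of $A$, $B$, $C$ with three $H$-cosets whose sum is $H$. Any two
of its parts determine the third. Since $A_0+B_0$ misses $-C_0$, it is not a
whole coset, and similarly for the other two sums. So all three parts are
pieces. Conversely, \emph{in a maximal trio every piece belongs to a triangle},
since a hole of $A$, say, has the form $-(b+c)$. If $H$ is finite, then every
triangle satisfies
\begin{equation}\label{tri}
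|B_0|+|C_0|\le|H|\qquad\text{and}\qquad|A_0|+|B_0|+|C_0|\le\tfrac32|H|.
\end{equation}
The first bound holds for any two parts, because $B_0$ and $-a-C_0$ are
disjoint for $a\in A_0$. For the second, the stabilizer of $A_0+B_0$ is a
proper subgroup of $H$, so Kneser's Theorem gives
$|H|-|C_0|\ge|A_0+B_0|\ge|A_0|+|B_0|-\frac12|H|$.

Suppose a maximal trio has exactly one $H$-triangle. Then $H$ is nontrivial,
and each member has exactly one $H$-piece. After translation the triangle lies
in $H$. It is then a trio in the group $H$, which we call the \emph{core}.

\begin{pro}\label{core}
The core of a maximal aperiodic trio of deficiency $\delta\in\{0,1\}$ is
maximal and aperiodic, and has deficiency $\delta$.
\end{pro}

\begin{proof}
If $x\in H\setminus A_0$, then $x=-(b+c)$ with $b\in B$ and $c\in C$. The
cosets of $x,b,c$ give a triangle, so $b\in B_0$ and $c\in C_0$. Thus the core
is maximal. The stabilizer of $A_0$ also stabilizes $A$, so it is trivial. If
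$H$ is infinite, then the two finite members are equal to their pieces, and the
deficiency is unchanged. If $H$ is finite, then $|A_0|+|B_0|+|C_0|$ is
congruent to $\delta$ modulo $|H|$ and lies between $3$ and $\frac32|H|$. So it
equals $|H|+\delta$.
\end{proof}

Call a trio \emph{irreducible} if there is no proper subgroup $H$ for which it
has exactly one $H$-triangle. Call it \emph{primitive} if it is maximal,
aperiodic and irreducible, its deficiency $\delta$ is $0$ or $1$, and each
member has at least $3-\delta$ elements. The following lemma plays the role of
the reductions to non-quasi-periodic generating sets in \cite{step}. Its first
paragraph uses a bound of Olson \cite{olson}, derived from Kneser's Theorem as
in \cite{lev,bdm}.

\begin{lem}\label{two}
Every member of a primitive trio has at least two $H$-pieces, for every proper
nontrivial subgroup $H$.
\end{lem}

\begin{proof}
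We first show that no finite member lies in a coset of a proper subgroup.
Otherwise we may assume that $A$ and $B$ are finite, $0\in A$, and
$H=\langle A\rangle\neq G$. The $H$-triangles correspond to the $H$-pieces
$B_1,\dots,B_r$ of $B$, so $r\ge2$ by aperiodicity and irreducibility. The
stabilizer $L_j$ of $A+B_j$ is a proper subgroup of $H$, so $A$ meets at least
two of its cosets. By Kneser's Theorem,
$$|A|-\delta=|A+B|-|B|=\sum_{j=1}^r\bigl(|A+B_j|-|B_j|\bigr)
\ge\sum_{j=1}^r\bigl(|A+L_j|-|L_j|\bigr)\ge\sum_{j=1}^r\tfrac12|A+L_j|\ge|A|.$$
Thus $\delta=0$ and equality holds throughout. Then $A+L_1=A$, so $L_1$ is
trivial, and $|A|=2|L_1|=2$. This contradicts primitivity.

Now let $H$ be any proper nontrivial subgroup. By aperiodicity each member has
an $H$-piece. Suppose $A$ has only one, $A_0$. If $H$ were infinite, then
whichever of $A$ and $\ov A=-(B+C)$ is finite would lie in one coset, and hence
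so would a finite member. So $H$ is finite. Also $I=A\setminus A_0$ is
nonempty, by the first paragraph. Enlarge $H$ to the stabilizer of $I$. Then
$A_0$ is still the only piece of $A$, and Proposition \ref{holes} with $W=H$
gives
$$\rho_H(B)+\rho_H(C)\le|H|+|A_0|.$$
By irreducibility there are at least two triangles. Both contain $A_0$, so they
share no other part. By (\ref{tri}), each accounts for at least
$\frac12|H|+|A_0|$ holes of $B$ and $C$. This gives at least $|H|+2|A_0|$
holes, a contradiction.
\end{proof}

\section{$A+d$ Versus $A$}

This section shows that the members of a primitive trio are nearly invariant
under one and the same translation.

\begin{thm}\label{common}
Let $(A,B,C)$ be a primitive trio of deficiency $\delta$. Then either
$$c_d(A)=c_d(B)=c_d(C)=2-\delta\quad\text{for some } d\neq0,$$
or $\delta=0$ and two of the members are translates of the same three-element
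set.
\end{thm}

When $\delta=1$, Lemma \ref{two} forces $\langle d\rangle=G$, so the finite
members are arithmetic progressions. This is the heart of Kemperman's theorem
in the form given in \cite{lev,bdm}.

Throughout the section, put
$$m=\min\bigl\{c_x(X): X\in\{A,B,C\},\ x\in G\setminus\{0\}\bigr\}.$$
Then $m\ge1$ by aperiodicity, and every member has at least $m+1$ elements. If
$|A|=m+1$, then $|A\cap(A+x)|\le1$ for all $x\neq0$. In other words $A$ is a
\emph{Sidon set}: the differences $a-a'$ with $a\neq a'$ are distinct. We
dispose of this case first, by an argument related to the Fainting Lemma of
\cite{hsz}.

\begin{lem}\label{sidon}
Let $(A,B,C)$ be a primitive trio of deficiency $\delta$ with $|A|=m+1$. Then
$m\le2-\delta$. If moreover $\delta=0$, then $c_x(B)\le2$ or $c_x(C)\le2$ for
some $x\neq0$.
\end{lem}

\begin{proof}
Let $k=|A|$, and translate so that $0\in A$. The sets $B$ and $-C$ are
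disjoint, so $D=G\setminus(B\cup-C)$ has $k-\delta$ elements. For $x\in D$,
define two subsets of $A\setminus\{0\}$ by
$$P(x)=\{a\in A:x-a\in B\},\qquad Q(x)=\{a\in A:-x-a\in C\}.$$
Let $p\in P(x)$, $q\in Q(x)$ and $y=x+q-p$. Then $y=q+(x-p)\in A+B$ and
$-y=p+(-x-q)\in A+C$. Hence $-y\notin C$ and $y\notin B$. That is,
\begin{equation}\label{PQ}
x+Q(x)-P(x)\subseteq D.
\end{equation}

For $a\in A$, both $(B+a)\setminus B$ and $-((C+a)\setminus C)$ lie in $D$. So
each nonzero $a\in A$ belongs to exactly $c_a(B)$ of the sets $P(x)$ and to
exactly $c_a(C)$ of the sets $Q(x)$. Both numbers are at least $k-1$, whence
$$\sum_{x\in D}\bigl(|P(x)|+|Q(x)|\bigr)\ge2(k-1)^2.$$
As $|D|=k-\delta$, some $x$ has $|P(x)|+|Q(x)|\ge2k-3+\delta$. One of these two
sets is then $A\setminus\{0\}$, and the other has at least $k-2+\delta\ge1$
elements. Since $A$ is a Sidon set, (\ref{PQ}) gives
$$(k-2+\delta)(k-2)+1\le k-\delta.$$
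Hence $k\le3-\delta$, proving the first claim.

Now let $\delta=0$, so that $A=\{0,u,v\}$ and $|D|=3$. Suppose
$c_x(B),c_x(C)\ge3$ for all $x\neq0$. Then $P(x)=Q(x)=\{u,v\}$ for every
$x\in D$. By (\ref{PQ}) we get $D+(u-v)=D$, so $3(u-v)=0$. Any element of $A$
could have been translated to $0$, so also $3u=3v=0$. By Lemma \ref{two}, $A$
generates $G$, and thus $|G|\le9$. But $|B|,|C|\ge4$, so $|G|\ge11$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
We prove the theorem first for $\delta=1$ and then for $\delta=0$, each time by
induction on the size of the smallest member.

\medskip
\emph{Step 1: $m\ge2-\delta$.} Suppose $\delta=0$ and $c_d(A)=1$. By Lemma
\ref{two}, $G=\langle d\rangle$. If $A$ is infinite, then $G\cong\Z$ and $B+C$
is an interval, so the saturated set $B$ is an interval too. We may therefore
assume that $A$ is a finite progression of difference $d$ and that $B$ is
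finite. The set $\ov B=-(A+C)$ is a union of translates of $-A$. So each arc of
$B$ is followed by at least $|A|$ elements of $\ov B$, and
$$|A|=|A+B|-|B|=c_d(B)(|A|-1).$$
This is impossible, since $|A|\ge3$.

\medskip
The next two steps concern the following construction. Suppose that $c_d(A)=m$
and $|A|\ge m+2$, and put
$$I=A\cap(A+d),\qquad B'=B\cup(B-d).$$
Then $|A\setminus I|=m$ and $|I|\ge2$. By Proposition \ref{holes}, $(I,B',C)$
extends to a maximal trio $\mathcal T=(I,B'',C'')$. Its deficiency is
\begin{equation}\label{newdef}
\delta'=\delta+(c_d(B)-m)+|B''\setminus B'|+|C''\setminus C|,
\end{equation}
and every term on the right is nonnegative. If $C''=C$, then $\mathcal T$ is
irreducible, because $C$ has at least two pieces for every proper nontrivial
subgroup.

\medskip
\emph{Step 2: if $I$ is periodic, then $\delta=0$, $m=2$, and the theorem
holds.} Let $H$ be the stabilizer of $I$. Consider the bipartite graph joining
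a piece of $B$ to a piece of $C$ when they lie in a common $H$-triangle of
$(A,B,C)$. It has no isolated vertex, and by Lemma \ref{two} it has at least
two vertices on each side. So it has two disjoint edges, and (\ref{tri}) gives
$\rho_H(B)+\rho_H(C)\ge2|H|$. Also, for every nonzero $x\in H$, we have
$\rho_H(B)\ge c_x(B)\ge m$, and likewise for $C$. With Proposition \ref{holes},
$$\max\{2|H|,\,2m\}\le\rho_H(B)+\rho_H(C)\le|H|+m-\delta.$$
Hence $\delta=0$ and $|H|=m=\rho_H(B)=\rho_H(C)$.

Now $c_x(B)=\rho_H(B)$ for all nonzero $x\in H$, so no coset contains two holes
of $B$. The same holds for $C$. By (\ref{tri}), $2(|H|-1)\le|H|$, so $m=|H|=2$.
The nonzero element $x$ of $H$ has $c_x(B)=c_x(C)=2$ and
$2\le c_x(A)\le|A\setminus I|=2$, as required.

\medskip
\emph{Step 3: if $I$ is aperiodic, then $c_d(B)=c_d(C)=m$.} Here $\delta'\le1$
by (\ref{def}). If $c_d(B)>m$, then (\ref{newdef}) gives $\delta=0$,
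$\delta'=1$ and $C''=C$. So $\mathcal T$ is primitive of deficiency one, and
the theorem for that deficiency gives an $x$ with $c_x(C)=1$. This contradicts
Step 1. The same argument applies with $B$ and $C$ interchanged.

\medskip
\emph{Step 4: $m=2-\delta$.} Suppose $m\ge3-\delta$. By Lemma \ref{sidon}, all
members have at least $m+2$ elements. By Steps 2 and 3, some $d$ has
$c_d(A)=c_d(B)=c_d(C)=m$. We may therefore carry out the construction with $A$
a smallest member. By Step 2, $\mathcal T$ is aperiodic, so
$\delta\le\delta'\le1$.

Suppose first that $C''=C$. If $\delta'=0$ and $I=\{y,y+x\}$, then
$|I+C|=|C|+2$, so $c_x(C)=2<m$. Otherwise $\mathcal T$ is primitive, and the
theorem is already known for it because $|I|<|A|$. Since $|B''|,|C|>3$, it
gives an $x$ with $c_x(C)=2-\delta'<m$. Either way, the definition of $m$ is
contradicted.

So $C''\neq C$. Then $\delta=0$, $m\ge3$, $\delta'=1$, $B''=B'$ and
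$C''=C\cup\{\gamma\}$. If $\mathcal T$ is irreducible, then some $x$ has
$c_x(C'')=1$, and so $c_x(C)\le2<m$. Hence there is a proper subgroup $H$ for
which $\mathcal T$ has a single triangle $(I_0,B_0,C_0)$. It is finite, since
otherwise a finite one of $B$ and $C$ would lie in one coset, against Lemma
\ref{two}. That lemma also shows that $\gamma$ lies in a full coset of $C''$.
Thus the pieces of $C$ are $C_0$ and $(\gamma+H)\setminus\{\gamma\}$, and
\begin{equation}\label{plus1}
3\le m\le c_x(C)=c_x(C_0)+1\qquad\text{for all nonzero }x\in H.
\end{equation}
Let $E$ be the smaller of $C_0$ and its complement in $C_0+H$, so that
$c_x(E)=c_x(C_0)$ for $x\in H$. Then $|E|\ge2$, and a nonzero $x\in E-E$ gives
\begin{equation}\label{half}
3\le m\le|E|\le\tfrac12|H|.
\end{equation}

The piece $(\gamma+H)\setminus\{\gamma\}$ lies in a triangle of $(A,B,C)$. By
(\ref{tri}), the part of $B$ in that triangle is a single point $b$. If
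$d\in H$, then $B'\cap(b+H)=\{b,b-d\}$, so this set is $B_0$. Proposition
\ref{core} gives $|B_0+C_0|=|C_0|+1$, that is, $c_d(C_0)=1$. This contradicts
(\ref{plus1}). If $d\notin H$, then $b+H$ and $b-d+H$ are distinct cosets
meeting $B'$, so one of them is full in $B'$. The first contains only one
element of $B$, and the second only one element of $B-d$. Since
$|B'\setminus B|=|B'\setminus(B-d)|=m$, we get $m\ge|H|-1$. This contradicts
(\ref{half}).

\medskip
\emph{Step 5: conclusion.} If the minimum $m=2-\delta$ is attained by a member
with at least $m+2$ elements, then Steps 2 and 3 finish the proof. So assume
that every member attaining it has $m+1$ elements, and let $A$ be one of them.
If $\delta=1$, then $A=\{a,a+d\}$, and $|A+B|=|B|+1$ and $|A+C|=|C|+1$ give
$c_d(B)=c_d(C)=1$.

If $\delta=0$, then by Lemma \ref{sidon} a second member, say $B$, attains the
minimum. So $A$ and $B$ are Sidon sets of size three with $|A+B|=6$. We finish
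with a calculation found in both \cite{step} and \cite{ham}. Let $A=\{0,u,v\}$.
Any two of $B$, $B+u$, $B+v$ share at most one point. As their union has six
elements, any two do share a point, and no point lies in all three. Thus
$u,v,v-u\in B-B$. Translate so that $B=\{0,u,w\}$. Both $v$ and $v-u$ lie in
$\{\pm w,\pm(w-u)\}$, so
$$w\in\{v,\ u-v,\ -v,\ u+v\}\cap\{v,\ u-v,\ v-u,\ 2u-v\}.$$
If $w\notin\{v,u-v\}$, then $2u=0$ or $u=2v$, and $A$ is not a Sidon set. If
$w=u-v$, then $u$ lies in all three translates. So $w=v$ and $B=A$.
\end{proof}

\section{The Step Beyond Kemperman}

We can now state Grynkiewicz's theorem \cite[Theorem 4.1]{step}. Call a pair
$(A,B)$ \emph{completable} if there are $\alpha,\beta\in G$ such that
$A'=A\cup\{\alpha\}$ and $B'=B\cup\{\beta\}$ satisfy
\begin{equation}\label{complete}
|A'+B'|=|A'|+|B'|-1.
\end{equation}
For a nontrivial subgroup $H$, a \emph{quasi-periodic decomposition} of $A$
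with \emph{quasi-period} $H$ is a partition $A=A_1\cup A_0$ in which $A_1$ is
$H$-periodic (possibly empty) and $A_0$ lies in one $H$-coset. If there is one
with $A_1\neq\emptyset$, then $A$ is \emph{quasi-periodic}. We write $2A$ for
$A+A$, and keep the numbering of types from \cite{step}.

\begin{thm}\label{main}
Let $A,B$ be finite nonempty subsets of an abelian group $G$. Suppose that
$|A+B|=|A|+|B|$ and that $(A,B)$ is not completable.

If $A+B$ has nontrivial stabilizer $H$, then $A$ and $B$ are $H$-periodic,
$\phi_H(A+B)$ is aperiodic, and
$|\phi_H(A)+\phi_H(B)|=|\phi_H(A)|+|\phi_H(B)|$.

If $A+B$ is aperiodic, then there are quasi-periodic decompositions
$A=A_1\cup A_0$ and $B=B_1\cup B_0$, with the same quasi-period $H$ and with
$A_0,B_0\neq\emptyset$, for which the following hold.
\begin{itemize}
\item[(i)] $\phi_H(A_0)+\phi_H(B_0)$ is a unique expression element of
$\phi_H(A)+\phi_H(B)$.
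\item[(ii)] $|\phi_H(A)+\phi_H(B)|=|\phi_H(A)|+|\phi_H(B)|-1$.
\item[(iii)] $|A_0+B_0|=|A_0|+|B_0|$, and $(A_0,B_0)$ has one of four types.
\begin{itemize}
\item[(V)] One of $A_0,B_0$ has two elements, and $|A_0+B_0|\le|H|-2$.
\item[(VI)] $|A_0|=3$, $|2A_0|=6$, and $B_0$ is a translate of $A_0$.
\item[(VII)] Up to interchanging $A$ and $B$, we have $|A_0|=3$, $|2A_0|=6$,
the set $-B_0$ is a translate of $(2A_0+H)\setminus2A_0$, and
$|A_0+B_0|=|H|-3\ge6$.
\item[(VIII)] There are distinct subgroups $K_1,K_2\le H$ of order two, with
sum $K$, such that $\phi_K(A_0)$ and $\phi_K(B_0)$ are progressions of at least
two terms, with a common difference of order at least
$|\phi_K(A_0)|+|\phi_K(B_0)|-1$. Each of $A_0$ and $B_0$ meets its first
$K$-coset in a $K_1$-coset, meets its last in a $K_2$-coset, and contains all
the $K$-cosets in between.
\end{itemize}
\end{itemize}
\end{thm}

Two remarks complete the comparison with \cite{step}. First, the arXiv version
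writes (VII) as $B_0=b_0+((2a_0-\ov{2A_0})\cap H)$ with $a_0\in A_0$ and
$b_0\in B_0$. As $0\notin2a_0-\ov{2A_0}$, this must be read with $b_0\in G$,
which is the condition above. Second, in type (VIII), each of $A$, $B$, $A+B$
and their complements has exactly two $K_i$-pieces, both single points, for
$i=1,2$. So each needs exactly one more element to become quasi-periodic with
quasi-period $K_i$, and exactly two to become $K_i$-periodic, as is also
recorded in \cite{step}.

We will use one simple observation. Let $(A,B,C)$ be a maximal trio of
deficiency zero with $A$ and $B$ finite. Then \emph{it is enough to prove
``$\le$'' in} (\ref{complete}). Indeed, that inequality forces $\alpha\notin A$
or $\beta\notin B$, and then saturation gives
$|A'+B'|\ge|A|+|B|+1\ge|A'|+|B'|-1$.

The following two lemmas describe the trios produced by Theorem \ref{common}.

\begin{lem}\label{arcs}
Let $(A,B,C)$ be a primitive trio of deficiency zero with $A$ and $B$ finite,
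and suppose $c_d(A)=c_d(B)=c_d(C)=2$. If $(A,B)$ is not completable, then
$2d=0$, and there is an element $t\neq d$ of order two such that, in each
member, the $\langle d\rangle$-pieces are two points differing by $t$.
\end{lem}

\begin{proof}
Put $S=A+B$ and $H=\langle d\rangle$. For $i=1,2$, let $A_i$, $B_i$, $S_i$ be
the $d$-arcs of $A$, $B$, $S$, with last terms $a_i$, $b_i$, $s_i$. If
$H\neq G$, then by Lemma \ref{two} the two arcs of each set lie in different
$H$-cosets and are its $H$-pieces. In all cases, a sum with a summand in a full
coset lies in a full coset of $S$. So $S_1\cup S_2$ is covered by the four
progressions $A_i+B_j$.

Call $(a,b)\in A\times B$ \emph{tight} if $a+b+d\notin S$, that is, if
$a+b\in\{s_1,s_2\}$. Then $a+d\notin A$ and $b+d\notin B$, so $a$ and $b$ are
last terms. Every $a_i$ occurs in a tight pair, because $a_i+d\notin A$ and $A$
is saturated. So does every $b_j$, and every $s_k$ is the sum of a tight pair.
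After relabeling, the complete list of tight pairs is therefore one of the
following:
\begin{align*}
&\text{(a)}\quad a_1+b_1=s_1,\qquad a_2+b_2=s_2;\\
&\text{(b)}\quad a_1+b_1=s_1,\qquad a_1+b_2=a_2+b_1=s_2;\\
&\text{(c)}\quad a_1+b_1=a_2+b_2=s_1,\qquad a_1+b_2=a_2+b_1=s_2.
\end{align*}

In pattern (a) take either $i\in\{1,2\}$, and in pattern (b) take $i=2$. The
list shows that
$$(A\cup\{a_i+d\})+(B\cup\{b_i+d\})=S\cup\{s_i+d,\ a_i+b_i+2d\}.$$
Since $(A,B)$ is not completable, for these $i$ we have
\begin{equation}\label{twod}
a_i+b_i+2d\notin S.
\end{equation}
In particular, if $2d=0$, then the pattern is (c). In that case $H\neq G$,
since $|G|\ge9$, and all the arcs are single points. The element
$t=a_2-a_1=b_2-b_1=s_2-s_1$ has order two and lies outside $H$, which is the
conclusion of the lemma. From now on we assume $2d\neq0$ and derive a
contradiction.

\medskip
\emph{Case 1: pattern (a).} If $H\neq G$, then $A_1+B_2$ and $A_2+B_1$ avoid
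the cosets of $s_1$ and $s_2$. So $S_i=A_i+B_i$ and $|S_i|=|A_i|+|B_i|-1$.
Comparing with $|S|=|A|+|B|$, we find that $H$ is finite and $|H|$ divides $2$,
contrary to assumption.

So $H=G$. Write $a_2=a_1+ud$ and $b_2=b_1+vd$. We may arrange that $u,v>0$ and
$u+v<|G|$. Indeed, if $G\cong\Z$, then the largest elements of $A$ and $B$ form
a tight pair, which we label $(a_2,b_2)$. If $G$ is finite, take $0<u,v<|G|$.
Then $u+v\neq|G|$ because $s_1\neq s_2$, and interchanging the labels replaces
$u+v$ by $2|G|-u-v$.

Let $s_1+d,\dots,s_1+gd$ be the elements of $\ov S$ lying between $S_1$ and
$S_2$. Then $|S_2|=u+v-g$, and $g\ge2$ by (\ref{twod}). For
$1\le j\le|B_1|+g-1$, the set $a_1+jd+B_1$ contains one of these $g$ elements,
so $a_1+jd\notin A$. Hence $u\ge|A_2|+|B_1|+g-1$. Likewise
$v\ge|B_2|+|A_1|+g-1$. Therefore
$$|S_2|\ge|A|+|B|+g-2\ge|S|,$$
which is absurd.

\medskip
\emph{Case 2: pattern (b) or (c).} Put $t=a_2-a_1=b_2-b_1=s_2-s_1$. In pattern
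(b), the pair $(a_2,b_2)$ is not tight, so $a_2+b_2+d\in S$. By (\ref{twod}),
this element is a last term. It is not $s_2=a_1+b_2$, since $a_2+d\notin A$. So
in both patterns
$$a_2+b_2=s_1-\eps d\qquad\text{and}\qquad2t=-\eps d,$$
where $\eps=1$ in (b) and $\eps=0$ in (c). Thus $S_1$ is the union of $A_1+B_1$
and $A_2+B_2$, while $S_2$ is the union of $A_1+B_2$ and $A_2+B_1$. We know the
last terms of these four progressions, so
\begin{align}
|S_1|+|S_2|&=\max\{|A_1|+|B_1|,\ |A_2|+|B_2|+\eps\}
+\max\{|A_1|+|B_2|,\ |A_2|+|B_1|\}-2\notag\\
&=|A_1|+|A_2|+|B_1|+|B_2|-2+\mu,\label{mu}
\end{align}
where
$$p=|A_1|-|A_2|,\qquad q=|B_1|-|B_2|,\qquad
\mu=\max\{p,\,q,\,\eps-p,\,\eps-q\}\ge0.$$

We claim that $A$, $B$ and $S$ contain no full $H$-coset. This is clear if
$H=G$ or $H$ is infinite, so let $H$ be finite and proper. By (\ref{mu}),
$\mu\equiv2\pmod{|H|}$. As $|H|\ge3$, this gives $\mu\ge2$. Counting holes with
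(\ref{mu}), we get
$$|H|\bigl(|\phi_H(A)|+|\phi_H(B)|-|\phi_H(S)|\bigr)=2|H|+\mu-2\ge2|H|.$$
The only expressions of $\phi_H(s_1)$ in $\phi_H(A)+\phi_H(B)$ are
$\phi_H(a_i)+\phi_H(b_i)$, $i=1,2$. Proposition \ref{reps}, with $r\ge2$, now
shows that $\phi_H(t)$ stabilizes $\phi_H(S)$. So $S+H$ is periodic with
respect to the subgroup $K=H\cup(t+H)$. As $S_1\cup S_2$ lies in one $K$-coset,
$S$ has only one $K$-piece. By Lemma \ref{two}, $K=G$. There are then just two
$H$-cosets, each containing an arc of each set, and the claim follows.

By the claim and (\ref{mu}), $\mu=2$. If $p=2$, prolong $A_2$ by adding the
element before its first term. If $\eps-p=2$, prolong $A_1$ instead. Otherwise
leave $A$ alone. Treat $B$ in the same way. The resulting sets $A'$ and $B'$
are again unions of two disjoint progressions with the same last terms as
before, and the new value of $\mu$ is at most $1$. The computation (\ref{mu})
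remains valid as an upper bound, and gives $|A'+B'|\le|A'|+|B'|-1$. So $(A,B)$
is completable, a contradiction.
\end{proof}

\begin{lem}\label{klein}
If the hypotheses of Lemma \ref{arcs} hold and $(A,B)$ is not completable, then
$(A,B)$ has type (VIII), with $H=G$.
\end{lem}

\begin{proof}
Let $K_1=\{0,t\}$, $K_2=\{0,d\}$ and $K=K_1+K_2$. Note that $K\neq G$, as
$|G|\ge9$. Each member has one $K$-piece that is a $K_1$-coset, and its other
$K$-pieces are $K_2$-cosets. No $K$-triangle contains pieces of both kinds,
since their sum would be a whole $K$-coset. So the three $K_1$-cosets form a
triangle, and they lie in no other.

Let $X,Y,Z$ be the images of $A,B,C$ in $\Gamma=G/K$. The triangles correspond
to the triples in $X\times Y\times Z$ with sum zero. Let $n_A,n_B,n_C\ge2$ be
the numbers of $K$-pieces. Each piece has two holes, so
$$|X|+|Y|+|Z|=|\Gamma|+\tfrac12(n_A+n_B+n_C).$$
Delete from $X$ the images of the $n_A-1$ pieces that are $K_2$-cosets. Exactly
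one zero-sum triple remains. The sum of two finite sets among the three then
has a unique expression element, and meets the negative of the third set in
just that point. By Proposition \ref{reps},
$$|X|+|Y|+|Z|-(n_A-1)\le|\Gamma|+2,$$
that is, $n_B+n_C\le n_A+2$. The two symmetric inequalities also hold, so
$n_A=n_B=n_C=2$.

Thus there are exactly two zero-sum triples, $(x_1,y_1,z_1)$ and
$(x_2,y_2,z_2)$. The $i$th comes from three $K_i$-cosets, and the two differ in
every coordinate. Moreover $x_1+y_1$ and $x_2+y_2$ are unique expression
elements of $X+Y$, and
$$|X|+|Y|+|Z|=|\Gamma|+3,\qquad Z\setminus\{z_1,z_2\}=\ov{-(X+Y)},\qquad
|X+Y|=|X|+|Y|-1.$$

\medskip
\emph{Claim: for every proper nontrivial subgroup $M$ of $\Gamma$, one of $X$
and $Y$ has at least two $M$-pieces.} Suppose not. If $x_1$ and $x_2$ both lie
in the piece of $X$, then $A$ has only one $\phi_K^{-1}(M)$-piece, contrary to
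Lemma \ref{two}. So one of them, say $x_1$, lies in a full $M$-coset of $X$. By
the uniqueness of $x_1+y_1$, the piece of $Y$ is $\{y_1\}$. Then $y_2$ lies in
a full coset of $Y$, and so the piece of $X$ is $\{x_2\}$. Now
$(X\setminus\{x_2\})+Y$ is $M$-periodic and omits $x_2+y_2$. It therefore omits
the whole coset $x_2+y_2+M\subseteq X+Y$, and has at most
$|X\setminus\{x_2\}|+|Y|-2$ elements. But it contains the unique expression
element $x_1+y_1$. This contradicts Proposition \ref{reps}, and proves the
claim.

\medskip
Next we find a nonzero $g\in\Gamma$ with $c_g(X),c_g(Y)\le1$. Suppose first
that $|Z|\le3$. Let $W=Z$ if $|Z|=2$, and $W=Z\setminus\{z_2\}$ if $|Z|=3$.
Then $X+W$ meets $-Y$ in $4-|Z|$ points, so
$$|X+W|\le|\Gamma|-|Y|+4-|Z|=|X|+1.$$
Likewise $|Y+W|\le|Y|+1$, and we take $g$ to be the difference of the two
elements of $W$.

Now suppose $|Z|\ge4$. Then $(X,Y,Z\setminus\{z_1,z_2\})$ is a trio of
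deficiency one whose third member is saturated. Let $L\neq\Gamma$ be the
stabilizer of $X+Y$. By Proposition \ref{reps}, $X$ and $Y$ have at most
$|L|-1$ holes with respect to $L$ between them. The uniqueness of $x_1+y_1$
already requires $|L|-1$ holes in the cosets of $x_1$ and $y_1$. So $X$ and $Y$
each have at most one $L$-piece, and $L$ is trivial by the claim. Hence the
trio is maximal, by (\ref{def}), and aperiodic. It is irreducible by the claim.
So it is primitive, and Theorem \ref{common} provides $g$.

Since $X$ and $Y$ each have at most one $\langle g\rangle$-piece, the claim
gives $\Gamma=\langle g\rangle$. Neither set is all of $\Gamma$, as both have
at least two elements and $X+Y$ has a unique expression element. So $X$ and $Y$
are progressions of difference $g$, and $g$ has order at least
$|X+Y|=|X|+|Y|-1$. A unique expression must use both first terms or both last
terms. Replacing $g$ by $-g$ if necessary, we may take $x_1,y_1$ to be the
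first terms and $x_2,y_2$ the last. This is type (VIII).
\end{proof}

It remains to assemble the proof. We pass to a smallest core, deal with members
of size two, and apply Theorem \ref{common} and Lemma \ref{klein} to what is
left.

\begin{proof}[Proof of Theorem \ref{main}]
If $(A\cup\{\alpha\})+B=A+B$ for some $\alpha\notin A$, then (\ref{complete})
holds with any $\beta\in B$. So no element can be added to $A$, or likewise to
$B$, without enlarging the sumset. In particular, $A$ and $B$ are periodic with
respect to the stabilizer of $A+B$. Dividing by the order of the stabilizer
gives the first part of the theorem.

Now let $A+B$ be aperiodic. We may assume that $0\in A\cap B$ and that
$A\cup B$ generates $G$. With $C=\ov{-(A+B)}$, the first paragraph shows that
$(A,B,C)$ is a maximal aperiodic trio of deficiency zero. It has exactly one
$G$-triangle. Any proper subgroup for which it has exactly one triangle is
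finite, since an infinite one would contain $A$ and $B$. So we can choose a
minimal subgroup $H$ with exactly one triangle, and translate so that this
triangle $(A_0,B_0,C_0)$ lies in $H$.

By Proposition \ref{core}, the core $(A_0,B_0,C_0)$ is maximal and aperiodic,
and $|A_0+B_0|=|A_0|+|B_0|$. It is irreducible by the minimality of $H$,
because for $H'\le H$ every $H'$-triangle of $(A,B,C)$ lies inside the core.

The sets $A_0$, $B_0$ and $A_0+B_0$ are the only $H$-pieces of $A$, $B$ and
$A+B$, unless $H=G$, when they are the whole sets. This gives the
quasi-periodic decompositions, and the uniqueness of the triangle gives (i).
Statement (ii) is trivial if $H=G$. Otherwise it follows from
$|A|=|H|(|\phi_H(A)|-1)+|A_0|$ and the same formulas for $B$ and $A+B$. Adding
elements of $H$ to $A_0$ and $B_0$ changes $A+B$ only inside $H$, and there it
changes exactly as $A_0+B_0$ does. So $(A_0,B_0)$ is not completable within
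$H$. We now determine its type.

A maximal trio with a one-element member has deficiency one, so $A_0$, $B_0$
and $C_0$ each have at least two elements. Suppose $|C_0|=2$, and let
$c\in C_0$. The disjoint sets $A_0$ and $-c-B_0$ miss exactly two elements of
$H$, which we write as $\alpha$ and $-c-\beta$. The sum of $A_0\cup\{\alpha\}$
and $B_0\cup\{\beta\}$ misses $-c$, so it has at most
$|H|-1=|A_0|+|B_0|+1$ elements. This makes $(A_0,B_0)$ completable. Hence
$|C_0|\ge3$. If $|A_0|=2$ or $|B_0|=2$, then we have type (V).

Otherwise the core is primitive, and Theorem \ref{common} applies. In its first
alternative, Lemma \ref{klein} gives type (VIII). In the second, two members
are translates of one three-element set. If they are $A_0$ and $B_0$, then
$|2A_0|=|A_0+B_0|=6$, and we have type (VI). If they are, say, $A_0$ and $C_0$,
then $-B_0=H\setminus(A_0+C_0)$ is a translate of $H\setminus2A_0$. Also
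$|2A_0|=|A_0+C_0|=6$ and $|A_0+B_0|=|H|-3\ge6$. This is type (VII), and the
proof is complete.
\end{proof}

\end{document}
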